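\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\one}{{\bf 1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\begin{document}
\title[A Fuglede--Putnam formula for arbitrary operators]{An exact Fuglede--Putnam formula for generalized derivations with arbitrary coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{47B47; 47B10; 47B20; 46L52}
\keywords{generalized derivation; Fuglede--Putnam theorem; hyponormal operator; symmetrically normed ideal}

\begin{abstract}
Let $a,b,x$ be bounded operators on a Hilbert space. By a theorem of Weiss, if $a$ and $b$ are normal, then $ax-xb$ and $a^*x-xb^*$ have the same Hilbert--Schmidt norm, finite or not. We extend this identity to arbitrary $a$ and $b$, with explicit correction terms given by their self-commutators. No compactness, multiplicity or quasidiagonality hypothesis is needed, and the formula holds in every semifinite von Neumann algebra. In particular, $\norm{a^*x-xb^*}_2\le\norm{ax-xb}_2$ for every bounded $x$ when $a$ and $b^*$ are hyponormal. We also show that no other symmetric Banach ideal satisfies such an inequality, even up to a constant.
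\end{abstract}
\maketitle

\section{Introduction}

Two operators $a,b\in B(\cH)$ determine the generalized derivation
$$\delta_{a,b}(x)=ax-xb,\qquad x\in B(\cH).$$
Its norm on $B(\cH)$ was found by Stampfli \cite{Stam}, and Fialkow and Loebl \cite{FL} raised the corresponding problem for values in a symmetrically normed ideal. Huang, Pliev, Sukochev and Xu \cite{HPSX} have recently solved that problem for self-adjoint $a$ and $b$. We are concerned with the passage from self-adjoint coefficients to general ones. Our results describe the norm of each value $\delta_{a,b}(x)$; we do not compute the supremum over $x$.

Write $a=a_1+ia_2$ and $b=b_1+ib_2$ with $a_j,b_j$ self-adjoint. Then
$$\delta_{a,b}=\delta_{a_1,b_1}+i\delta_{a_2,b_2},\qquad \delta_{a^*,b^*}=\delta_{a_1,b_1}-i\delta_{a_2,b_2}.$$
Thus the comparison of $\delta_{a,b}(x)$ with the two self-adjoint derivations amounts to its comparison with $\delta_{a^*,b^*}(x)$, that is, to a quantitative Fuglede--Putnam theorem. For normal $a$ and $b$, Weiss \cite{Weiss} (see also Voiculescu \cite{V79}) established the formula
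\begin{align}\label{weiss}
\norm{ax-xb}_2=\norm{a^*x-xb^*}_2,\qquad x\in B(\cH),
\end{align}
where $\norm{\cdot}_2\in[0,\infty]$ is the Hilbert--Schmidt norm. Up to constants, \eqref{weiss} persists in the Schatten classes $C_p$, $1<p<\infty$ \cite{AD,KPSS}. If $x\in C_2$, then \eqref{weiss} follows by expanding the squares. The difficulty lies in the case when $x$ is merely bounded, since the terms of this expansion are then not of trace class.

Much less is known beyond normal operators. Suppose that $a$ and $b^*$ are hyponormal, i.e., $[a^*,a]\ge0$ and $[b,b^*]\ge0$. Then $ax=xb$ still implies $a^*x=xb^*$ (see \cite{Berberian,MRT}), and
\begin{align}\label{furuta}
\norm{a^*x-xb^*}_2\le\norm{ax-xb}_2
\end{align}
for $x\in C_2$ \cite{Furuta2,Gong}. For bounded $x$, inequality \eqref{furuta} was obtained under additional assumptions on the coefficients, such as subnormality \cite{Furuta1} or conditions of finite multiplicity and quasidiagonality type; see \cite{Kittaneh,ST}. To the best of our knowledge, the following question has remained open:
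\begin{quote}
\emph{does \eqref{furuta} hold for every bounded $x$, and what replaces \eqref{weiss} when $a$ and $b$ are arbitrary?}
\end{quote}
We answer both parts.

\begin{theorem}\label{special}
Let $a,b^*\in B(\cH)$ be hyponormal. For every $x\in B(\cH)$, we have
$$\norm{ax-xb}_2^2=\norm{a^*x-xb^*}_2^2+\Tr\big(x^*[a^*,a]x\big)+\Tr\big(x[b,b^*]x^*\big).$$
\end{theorem}

Theorem \ref{special} is a special case of the next result, which places no condition at all on the three operators. Here $y_\pm$ are the positive and negative parts of a self-adjoint operator $y$.

\begin{theorem}\label{main}
Let $\cM$ be a von Neumann algebra with a faithful normal semifinite trace $\tau$. For all $a,b,x\in\cM$, the following equality holds in $[0,\infty]$:
\begin{align}\label{formula}
\begin{split}
&\norm{ax-xb}_2^2+\tau\big(x^*[a^*,a]_-\,x\big)+\tau\big(x\,[b^*,b]_+x^*\big)\\
&\qquad=\norm{a^*x-xb^*}_2^2+\tau\big(x^*[a^*,a]_+\,x\big)+\tau\big(x\,[b^*,b]_-x^*\big).
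\end{split}
\end{align}
\end{theorem}

The cases $x=\one$ and $ax=xb$ already give information about self-commutators.

\begin{cor}\label{cor}
Let $a,b\in\cM$.
\begin{enumerate}
\item If $\norm{a-b}_2<\infty$, then
$$\tau([a^*,a]_-)+\tau([b^*,b]_+)=\tau([a^*,a]_+)+\tau([b^*,b]_-).$$
\item If $a$ and $b$ are hyponormal and $ax=xb$ for some $x\in\cM$ with dense range, then $\tau([a^*,a])\le\tau([b^*,b])$.
\end{enumerate}
\end{cor}

In $B(\cH)$, part (1) is due to Voiculescu \cite{V81} when both self-commutators are of trace class and $a$ has a quasicentral approximate unit modulo $C_2$. Part (2) removes the trace class assumption on $x$ from the intertwining inequality which underlies the Berger--Shaw theorem \cite{BS,Berger}. It shows that quasisimilar hyponormal operators have self-commutators of equal trace.

The usual route to \eqref{weiss} is to cut $x$ down by finite rank operators which almost commute with the coefficients in the norm $\norm{\cdot}_2$. Such cut-offs do not exist for general operators \cite{V79}. We split $x$ instead into a square integrable part and a part which is almost annihilated by a natural Laplacian. The main ingredient is a quantitative Liouville theorem (Theorem \ref{liouville}), which shows that the second part is negligible. The Laplacian is a generator of Lindblad type \cite{Lindblad}, and the scheme of the argument is borrowed from the Bochner--Kodaira identity and the Royden decomposition on parabolic Riemann surfaces.

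Our second main result shows that the Hilbert--Schmidt class cannot be replaced by another ideal, in contrast with the normal case.

\begin{theorem}\label{thm2}
Let $\cH$ be separable and infinite dimensional, and let $a$ and $b^*$ range over the hyponormal operators on $\cH$.
\begin{enumerate}
\item Let $\{0\}\ne E\subset c_0$ be a symmetric Banach sequence space. There is a constant $C$ such that
$$\norm{a^*x-xb^*}_{C_E}\le C\norm{ax-xb}_{C_E}$$
for all such $a,b$ and all $x\in C_E$ if and only if $E=\ell_2$ with an equivalent norm.
\item Let $0<p,q<\infty$. The implication
$$ax-xb\in C_p\ \Longrightarrow\ a^*x-xb^*\in C_q$$
holds for all such $a,b$ and all $x\in B(\cH)$ if and only if $p\le2\le q$.
\end{enumerate}
\end{theorem}

\section{Preliminaries}

\subsection{Symmetric spaces}
We follow the terminology of \cite{LSZ}. The operator norm is denoted by $\norm{\cdot}$, and $\mu(y)$ is the singular value function (or sequence) of $y$. For a symmetric sequence space $E$, the ideal $C_E$ consists of the compact operators $y$ with $\mu(y)\in E$, and $\norm{y}_{C_E}=\norm{\mu(y)}_E$. For $y\in\cM$, we put
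$$\norm{y}_2^2=\tau(y^*y)=\int_0^\infty\mu(t;y)^2\,dt\in[0,\infty].$$
Since $|\mu(t;y)-\mu(t;z)|\le\norm{y-z}$, Fatou's lemma gives
\begin{align}\label{fatou}
\norm{y_n-y}\to0\quad\Longrightarrow\quad\norm{y}_2\le\liminf_n\norm{y_n}_2 .
\end{align}
We write $L_2=L_2(\cM,\tau)$. For a triple of operators, $\norm{\cdot}_2^2$ means the sum of the three squared norms.

\subsection{The Laplacian of an operator}\label{laplacian}
Fix $c\in\cM$ and set
$$d=[c^*,c],\qquad m=c^*c+d_-=cc^*+d_+ .$$
For $y\in\cM$ or $y\in L_2$, define
\begin{align*}
\Delta y&=my+ym-c^*yc-cyc^*,\\
\nabla y&=\big([c,y],\ d_-^{1/2}y,\ y\,d_+^{1/2}\big),\qquad
\nabla' y=\big([c^*,y],\ d_+^{1/2}y,\ y\,d_-^{1/2}\big).
\end{align*}
Replacing $c$ by $c^*$ preserves $m$ and $\Delta$ and interchanges $\nabla$ with $\nabla'$. Expanding the commutators, we get
\begin{align}\label{factor}
\Delta y=[c^*,[c,y]]+d_-y+yd_+=[c,[c^*,y]]+d_+y+yd_- .
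\end{align}
Hence $\Delta=\nabla^*\nabla=(\nabla')^*\nabla'$ on $L_2$, and so
\begin{align}\label{easy}
\norm{\nabla f}_2=\norm{\nabla'f}_2,\qquad f\in L_2 .
\end{align}
Theorem \ref{main} will follow once \eqref{easy} is extended to all $f\in\cM$.

We have $\Delta(y^*)=(\Delta y)^*$ and $\Delta\one=|d|$. Another direct expansion shows that
\begin{align}\label{gamma}
\begin{split}
\Gamma(u):={}&(\Delta u)^*u+u^*\Delta u-\Delta(u^*u)\\
={}&|[c,u]|^2+|[c^*,u]|^2+u^*|d|u,\qquad u\in\cM .
\end{split}
\end{align}

\begin{lemma}\label{resolvent}
For $\eta>0$, the map $\eta+\Delta$ is invertible on $\cM$. Its inverse preserves positivity, has norm at most $1/\eta$, and maps $\cM\cap L_2$ into itself.
\end{lemma}
\begin{proof}
The maps $y\mapsto-my-ym$ and $y\mapsto c^*yc+cyc^*$ generate semigroups of positive maps on $\cM$. By the Lie product formula, $e^{-t\Delta}$ is positive for $t\ge0$. Since $\frac{d}{dt}e^{-t\Delta}\one=-e^{-t\Delta}|d|\le0$, we have $e^{-t\Delta}\one\le\one$. Therefore $e^{-t\Delta}$ is a contraction on $\cM$. It is also a contraction on $L_2$, where $\Delta=\nabla^*\nabla$. The exponential series converges on the Banach space $\cM\cap L_2$, so the two actions agree there. All assertions now follow from $(\eta+\Delta)^{-1}=\int_0^\infty e^{-\eta t}e^{-t\Delta}\,dt$.
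\end{proof}

\section{Norm estimate for almost harmonic operators}

Throughout this section, we assume that $\norm{m}\le1$, so that $\norm{c}\le1$. Let $dA$ be planar Lebesgue measure, and let $\nu=\frac1{4\pi}dA$ be the uniform probability measure on the disc $\{|\lambda|\le2\}$. For $\lambda\in\mathbb C$ and $t>0$, put
$$c_\lambda=c-\lambda,\qquad h_\lambda(t)=(t+c_\lambda^*c_\lambda)^{-1},\qquad k_\lambda(t)=(t+c_\lambda c_\lambda^*)^{-1}.$$
Since $c_\lambda h_\lambda(t)=k_\lambda(t)c_\lambda$, we have
\begin{align}\label{hk}
c_\lambda^*k_\lambda(t)c_\lambda=\one-t\,h_\lambda(t),\qquad c_\lambda h_\lambda(t)c_\lambda^*=\one-t\,k_\lambda(t).
\end{align}

The first lemma is an operator version of the logarithmic divergence of $\int|\lambda|^{-2}dA$. The regularized resolvent in its proof is familiar from the theory of the Brown measure.

\begin{lemma}\label{log}
If $0<\eps\le e^{-4}$, then
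$$\int\big(h_\lambda(\eps)+k_\lambda(\eps)\big)\,d\nu(\lambda)\ge\tfrac14\log(1/\eps)\,\one .$$
\end{lemma}
\begin{proof}
Fix $t>0$, omit it from the notation, and let $F(\lambda)=c_\lambda^*k_\lambda$. We have $\partial k_\lambda/\partial\bar\lambda=k_\lambda c_\lambda k_\lambda$. By \eqref{hk},
$$\frac{\partial F}{\partial\bar\lambda}=-k_\lambda+c_\lambda^*k_\lambda c_\lambda k_\lambda=-t\,h_\lambda k_\lambda .$$
Moreover, $F(\lambda)=-\lambda^{-1}\one+O(|\lambda|^{-2})$ at infinity. Green's formula yields
$$\int_{\mathbb C}h_\lambda k_\lambda\,dA=-\frac1t\lim_{R\to\infty}\frac1{2i}\oint_{|\lambda|=R}F(\lambda)\,d\lambda=\frac\pi t\,\one .$$
The integral over $\{|\lambda|>2\}$ has norm at most
$$\int_{|\lambda|>2}(|\lambda|-1)^{-4}\,dA=\frac{5\pi}3<2\pi .$$
As $h_\lambda^2+k_\lambda^2\ge h_\lambda k_\lambda+k_\lambda h_\lambda$, it follows that
$$\int\big(h_\lambda(t)^2+k_\lambda(t)^2\big)\,d\nu\ge\Big(\frac1{2t}-1\Big)\one .$$
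Finally, $h_\lambda(\eps)\ge\int_\eps^1h_\lambda(t)^2dt$, and the same holds for $k_\lambda$. Integrating in $t$, we obtain the lower bound $\frac12\log(1/\eps)-1\ge\frac14\log(1/\eps)$.
\end{proof}

Next we construct a superharmonic operator which will serve as a barrier. Set
$$m_\lambda=c_\lambda^*c_\lambda+d_-=c_\lambda c_\lambda^*+d_+=m-\bar\lambda c-\lambda c^*+|\lambda|^2 .$$
By \eqref{factor}, the Laplacian is unchanged when a scalar is subtracted from $c$. That is,
\begin{align}\label{shift}
\Delta y=m_\lambda y+ym_\lambda-c_\lambda^*yc_\lambda-c_\lambda yc_\lambda^*,\qquad\lambda\in\mathbb C .
\end{align}
For $0<\eps\le e^{-4}$, define
$$\ell=\log(1/\eps),\qquad g_\lambda=(\eps+m_\lambda)^{-1},\qquad v=\int g_\lambda\,d\nu(\lambda).$$

\begin{lemma}\label{barrier}
We have
$$v\ge\tfrac1{10}\one,\qquad\Delta v\ge0,\qquad(2\eps+\Delta)v\ge\tfrac14\eps\ell\,\one .$$
\end{lemma}
\begin{proof}
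The first inequality holds because $\norm{m_\lambda}\le9$ for $|\lambda|\le2$. Since inversion reverses the order, we have both $g_\lambda\le h_\lambda(\eps)$ and $g_\lambda\le k_\lambda(\eps)$. By \eqref{shift} and \eqref{hk},
\begin{align*}
(2\eps+\Delta)g_\lambda&=2\cdot\one-c_\lambda^*g_\lambda c_\lambda-c_\lambda g_\lambda c_\lambda^*\\
&\ge2\cdot\one-c_\lambda^*k_\lambda(\eps)c_\lambda-c_\lambda h_\lambda(\eps)c_\lambda^*
=\eps\big(h_\lambda(\eps)+k_\lambda(\eps)\big).
\end{align*}
The last expression dominates $2\eps g_\lambda$, so $\Delta g_\lambda\ge0$. It remains to integrate in $\lambda$ and apply Lemma \ref{log}.
\end{proof}

We can now prove the Liouville theorem announced in the Introduction.

\begin{theorem}\label{liouville}
There is an absolute constant $C$ with the following property. If $0<\eps\le e^{-4}$, and $u\in\cM$ satisfies $\norm{u}\le1$ and $\norm{\Delta u}\le\eps^2$, then
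$$\norm{\,|[c,u]|^2+|[c^*,u]|^2+u^*|d|u\,}\le C\,\frac{\log\log(1/\eps)}{\log(1/\eps)} .$$
\end{theorem}
\begin{proof}
Write $z=u^*u$ and $\Gamma=\Gamma(u)$. By \eqref{gamma},
\begin{align}\label{sub}
0\le\Gamma\le2\eps^2\one-\Delta z .
\end{align}

{\bf Step 1.} We compare $z$ with the barrier. By \eqref{sub} and Lemma \ref{barrier},
$$(2\eps+\Delta)z\le(2\eps+2\eps^2)\one\le4\eps\one\le(2\eps+\Delta)\Big(\frac{16}{\ell}\,v\Big).$$
Applying the positive map $(2\eps+\Delta)^{-1}$, we obtain
\begin{align}\label{compare}
z\le\frac{16}{\ell}\,v .
\end{align}

{\bf Step 2.} We turn \eqref{compare} into a bound for $\Gamma$. Consider the positive map
$$\Phi(y)=\int g_\lambda\big(2\eps y+c_\lambda^*yc_\lambda+c_\lambda yc_\lambda^*\big)g_\lambda\,d\nu(\lambda),\qquad y\in\cM .$$
Since $g_\lambda m_\lambda=m_\lambda g_\lambda=\one-\eps g_\lambda$, formula \eqref{shift} gives
\begin{align}\label{green}
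\int g_\lambda(\Delta y)g_\lambda\,d\nu=yv+vy-\Phi(y).
\end{align}
Taking $y=v$ and using $\Delta v\ge0$, we get $\Phi(v)\le2v^2$. By \eqref{compare}, this implies
$$\Phi(z)\le\frac{32}{\ell}\,v^2 .$$
Also, $\int(g_\lambda-v)\Gamma(g_\lambda-v)\,d\nu\ge0$, which means that $v\Gamma v\le\int g_\lambda\Gamma g_\lambda\,d\nu$. Combining these facts with \eqref{sub}, \eqref{green} and $\eps g_\lambda^2\le g_\lambda$, we find
$$v\Gamma v\le2\eps v+\frac{32}{\ell}\,v^2-zv-vz .$$
Multiply by $v^{-1}$ on both sides. Since $v^{-1}\le10\cdot\one$ and $20\eps\le4/\ell$, we arrive at
\begin{align}\label{almost}
\Gamma\le\frac{36}{\ell}\,\one-v^{-1}z-zv^{-1}.
\end{align}

{\bf Step 3.} Let $e$ be the spectral projection of $v$ for an interval $[t,2t)$, $t>0$. By \eqref{compare},
$$\norm{ezv^{-1}e}\le\norm{eze}\norm{v^{-1}e}\le\frac{32t}{\ell}\cdot\frac1t=\frac{32}{\ell}.$$
If $e$ corresponds to a subset of $[\ell,\infty)$, then $\norm{ezv^{-1}e}\le1/\ell$, because $\norm z\le1$. In both cases, \eqref{almost} gives $0\le e\Gamma e\le(100/\ell)\,e$.

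The spectrum of $v$ lies in $[\frac1{10},\infty)$. Hence $\one$ is a sum of projections $e_1,\dots,e_N$ of these two kinds, with $N\le2+\log_2(10\ell)$. Consequently,
$$\norm{\Gamma}=\Big\|\sum_{j=1}^N\Gamma^{1/2}e_j\Gamma^{1/2}\Big\|\le\sum_{j=1}^N\norm{e_j\Gamma e_j}\le\frac{100N}{\ell}.$$
Since $\ell\ge4$, this is the required estimate.
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
{\bf Step 1.} With the notation of Subsection \ref{laplacian}, we show that
\begin{align}\label{goal}
\norm{\nabla y}_2=\norm{\nabla'y}_2\qquad\text{for all }c,y\in\cM .
\end{align}
By homogeneity, we may assume that $\norm m\le1$ and $\norm y\le1$. By the symmetry between $c$ and $c^*$, it suffices to prove that $\norm{\nabla'y}_2\le\norm{\nabla y}_2$ when the right-hand side is finite.

In this case, the three components of $\nabla y$ belong to $\cM\cap L_2$. The first equality in \eqref{factor} says that $\Delta y=\nabla^*(\nabla y)$, so $\Delta y\in\cM\cap L_2$. For $\eta>0$, decompose $y=f_\eta+u_\eta$, where
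$$f_\eta=(\eta+\Delta)^{-1}\Delta y,\qquad u_\eta=\eta(\eta+\Delta)^{-1}y .$$
By Lemma \ref{resolvent}, we have $f_\eta\in\cM\cap L_2$. Pairing the equation $(\eta+\Delta)f_\eta=\Delta y$ with $f_\eta$ in $L_2$, we obtain
$$\eta\norm{f_\eta}_2^2+\norm{\nabla f_\eta}_2^2=\langle\nabla y,\nabla f_\eta\rangle\le\norm{\nabla y}_2\norm{\nabla f_\eta}_2 .$$
Together with \eqref{easy}, this yields
\begin{align}\label{energy}
\norm{\nabla'f_\eta}_2=\norm{\nabla f_\eta}_2\le\norm{\nabla y}_2 .
\end{align}

Lemma \ref{resolvent} also gives $\norm{u_\eta}\le1$, and hence $\norm{\Delta u_\eta}=\eta\norm{y-u_\eta}\le2\eta$. The same bounds hold for $u_\eta^*$. Apply Theorem \ref{liouville} to $u_\eta$ and $u_\eta^*$ with $\eps=\sqrt{2\eta}$. Since $d_\pm\le|d|$, we conclude that
$$\norm{[c^*,u_\eta]}+\big\|d_+^{1/2}u_\eta\big\|+\big\|u_\eta d_-^{1/2}\big\|\to0\qquad\text{as }\eta\to0 .$$
Thus each component of $\nabla'f_\eta$ converges in the operator norm to the corresponding component of $\nabla'y$. By \eqref{fatou} and \eqref{energy}, we get $\norm{\nabla'y}_2\le\norm{\nabla y}_2$. This proves \eqref{goal}.

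{\bf Step 2.} Apply \eqref{goal} in $(\mathbb M_2\otimes\cM,\Tr\otimes\tau)$ to
$$c=\begin{pmatrix}a&0\\0&b\end{pmatrix},\qquad y=\begin{pmatrix}0&x\\0&0\end{pmatrix}.$$
The components of $\nabla y$ and $\nabla'y$ are supported in the upper right corner. There they are equal, respectively, to
\begin{gather*}
\big(ax-xb,\ [a^*,a]_-^{1/2}x,\ x[b^*,b]_+^{1/2}\big),\\
\big(a^*x-xb^*,\ [a^*,a]_+^{1/2}x,\ x[b^*,b]_-^{1/2}\big).
\end{gather*}
Hence \eqref{goal} is exactly \eqref{formula}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For (1), take $x=\one$ in \eqref{formula} and cancel the finite term $\norm{a-b}_2^2=\norm{a^*-b^*}_2^2$.

For (2), we may assume that $\tau([b^*,b])<\infty$. Suppose first that $x$ is invertible. Conjugating $a$ by the unitary in the polar decomposition of $x$, we may assume that $x$ is positive. The left-hand side of \eqref{formula} is finite, so $xa-bx=(a^*x-xb^*)^*\in L_2$. Adding $ax-xb=0$, we see that
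$$r:=x(a-b)+(a-b)x\in L_2 .$$
Therefore $a-b=\int_0^\infty e^{-tx}re^{-tx}\,dt\in L_2$, and (1) gives $\tau([a^*,a])=\tau([b^*,b])$.

In the general case, let $t>0$ and put
$$s_t=(\one+t^2x^*x)^{1/2},\quad b_t=s_tbs_t^{-1},\quad x_t=txs_t^{-1},\quad w_t=\begin{pmatrix}s_t^{-1}\\x_t\end{pmatrix}.$$
Then $w_t$ is an isometry, and $Tw_t=w_tb_t$ for $T=b\oplus a$. It follows that $b_t^*b_t=w_t^*T^*Tw_t$ and $b_tb_t^*\le w_t^*TT^*w_t$, whence
$$[b_t^*,b_t]\ge w_t^*[T^*,T]w_t\ge x_t^*[a^*,a]x_t\ge0 .$$
So $b_t$ is hyponormal and similar to $b$. By the invertible case,
$$\tau([b^*,b])=\tau([b_t^*,b_t])\ge\tau\big([a^*,a]^{1/2}x_tx_t^*[a^*,a]^{1/2}\big).$$
As $x$ has dense range, $x_tx_t^*=t^2xx^*(\one+t^2xx^*)^{-1}\uparrow\one$ when $t\to\infty$. The normality of $\tau$ finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm2}}

In both parts, sufficiency follows from Theorem \ref{special}. It remains to construct examples.

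\begin{proof}[Proof of Theorem \ref{thm2}(1)]
Assume that the inequality holds with a constant $C$. We claim that, for positive diagonal $n\times n$ matrices $y$ and $z$,
\begin{align}\label{claim}
\norm z_2<\norm y_2\quad\Longrightarrow\quad\norm z_{C_E}\le C\norm y_{C_E}.
\end{align}
Taking $y$ or $z$ of rank one in \eqref{claim}, we see that the norms of $E$ and $\ell_2$ are equivalent on finitely supported sequences. Then $E\subset\ell_2$ by truncation, and $\ell_2\subset E$ by completeness. So it suffices to prove \eqref{claim}.

Let $\gamma=\frac1n\Tr(y^2-z^2)>0$. The diagonal matrix $z^2-y^2+\gamma$ has trace zero, so its diagonal in the discrete Fourier basis vanishes. In that basis, take $h=\operatorname{diag}(1,\dots,n)$. Solving entry by entry, we find a self-adjoint matrix $k$ with $2i[h,k]=z^2-y^2+\gamma$. For $0<\theta<1$, put $T=\theta^{-1}h+i\theta k$. Then
$$[T^*,T]=z^2-y^2+\gamma .$$

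Let $\cK=\ell_2(\mathbb Z_+;\mathbb C^n)$. Define $Y,Z\colon\mathbb C^n\to\cK$ and $S\in B(\cK)$ by
\begin{gather*}
Y\xi=(y\xi,0,\theta z\xi,0,0,\dots),\qquad Z\xi=(z\xi,0,0,\dots),\\
S(\xi_0,\xi_1,\xi_2,\dots)=(0,\theta\xi_0,\xi_1,2\xi_2,2\xi_3,\dots).
\end{gather*}
We have $S^*Y=SZ$ and $[S^*,S]=\operatorname{diag}(\theta^2,1-\theta^2,3,0,0,\dots)$. For $R>0$, consider the following operators on $\mathbb C^n\oplus\cK$:
$$a=\begin{pmatrix}T&Z^*\\Y&RS\end{pmatrix},\qquad b=\begin{pmatrix}\theta^{-1}h&0\\0&0\end{pmatrix},\qquad x=\begin{pmatrix}\one&0\\0&0\end{pmatrix}.$$
Since $S^*Y=SZ$, the terms linear in $R$ cancel in the self-commutator of $a$, and
$$[a^*,a]=\begin{pmatrix}\gamma+\theta^2z^2&(ZT-YT^*)^*\\ZT-YT^*&ZZ^*-YY^*+R^2[S^*,S]\end{pmatrix}.$$
This operator is supported on $\mathbb C^n$ and the first three coordinates of $\cK$. On those coordinates $[S^*,S]$ is strictly positive, and so is $\gamma+\theta^2z^2$ on $\mathbb C^n$. By the Schur complement criterion, $a$ is hyponormal for large $R$. The operator $b$ is self-adjoint, and
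$$|ax-xb|^2=\big(y^2+\theta^2(z^2+k^2)\big)\oplus0,\qquad|a^*x-xb^*|^2=\big(z^2+\theta^2k^2\big)\oplus0 .$$
Letting $\theta\to0$ in the assumed inequality, we obtain \eqref{claim}.
\end{proof}

For the second part, we need examples with uniformly bounded coefficients. We allow $a$ and $b$ to act on different spaces; one passes to a single space by using $a\oplus0$ and $0\oplus b$ and placing $x$ in a corner.

\begin{proof}[Proof of Theorem \ref{thm2}(2)]
{\bf Step 1.} We describe the coefficients. For $0<\alpha<1$, let $w(\zeta)=(1+|\zeta|^2)^\alpha$, $\zeta\in\mathbb C$, and consider the Hilbert spaces
\begin{align*}
\cH_\alpha&=\big\{f\in L_2(\mathbb C,w\,dA):\ \operatorname{supp}\widehat f\subset\{|\xi|\le2\}\big\},\\
\cK&=\big\{f\in L_2(\mathbb C,dA):\ \operatorname{supp}\widehat f\subset\{|\xi|\le1\}\big\}.
\end{align*}
On these spaces, differentiation is convolution with a fixed Schwartz function. Since $w(\zeta+\zeta')\le2w(\zeta)w(\zeta')$, it is bounded uniformly in $\alpha$. Let $a=\bar\partial$ on $\cH_\alpha$ and $b=\bar\partial$ on $\cK$. The operator $b$ is a Fourier multiplier, hence normal.

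The formal adjoint of $\bar\partial$ in $L_2(w\,dA)$ is $D=-\partial-(\partial\log w)$, and
$$[D,\bar\partial]=\partial\bar\partial\log w=\alpha(1+|\zeta|^2)^{-2}.$$
For $f\in\cH_\alpha$, all derivatives of $f$ lie in $L_2(w\,dA)$, so we may integrate by parts. The vector $a^*f$ is the orthogonal projection of $Df$ onto $\cH_\alpha$. Therefore
\begin{align}\label{curv}
\langle[a^*,a]f,f\rangle\ge\norm{\bar\partial f}^2-\norm{Df}^2=\alpha\int|f|^2(1+|\zeta|^2)^{\alpha-2}\,dA,
\end{align}
and $a$ is hyponormal.

Let $\psi$ be a function such that $|\psi|^2w$ is bounded and $\widehat\psi$ is supported in the unit disc. Then $xf=\psi f$ defines a bounded operator $x\colon\cK\to\cH_\alpha$, and
$$(ax-xb)f=(\bar\partial\psi)f .$$
Fix a radial Schwartz function $\chi$ with $\int\chi\,dA=1$ whose Fourier transform is non-negative and supported in the unit disc. Note that $\chi(0)>0$.

{\bf Step 2.} We show that $p\le2$ is necessary. For small $\eps>0$, take $\alpha=1/\log(1/\eps)$ and $\psi(\zeta)=\chi(\eps\zeta)$. In this step, the implied constants do not depend on $\eps$. We have $w(\zeta)\le e^2(1+|\eps\zeta|^2)$, and the reproducing kernel of $\cK$ is constant on the diagonal. Hence
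$$\norm x\lesssim1,\qquad\norm{ax-xb}\lesssim\eps,\qquad\norm{ax-xb}_2^2\lesssim\int|\bar\partial\psi|^2w\,dA\lesssim1 .$$
It follows that $\norm{ax-xb}_p\lesssim\eps^{1-2/p}$ for $p>2$.

Applying \eqref{curv} to $xf$ with a fixed unit vector $f\in\cK$, we get $\norm{x^*[a^*,a]x}\gtrsim\alpha$. Since $b$ is normal,
$$[a^*,a]x=\delta_{a^*,b^*}(ax-xb)-\delta_{a,b}(a^*x-xb^*).$$
Thus $\norm{a^*x-xb^*}\gtrsim1/\log(1/\eps)$ for small $\eps$.

Form the direct sum of these examples for $\eps=e^{-n}$ with $n$ large, repeating the $n$-th one $\lfloor e^{\sqrt n}\rfloor$ times. For the resulting bounded operators, $ax-xb\in C_p$ for every $p>2$, whereas $a^*x-xb^*\notin C_q$ for every $q<\infty$.

{\bf Step 3.} We show that $q\ge2$ is necessary. It is enough to consider $1\le q<2$. Choose $\alpha<1$ with $q(3-2\alpha)\le2$, and let
$$\psi=\chi*\frac1{\pi\zeta},\qquad\text{that is,}\qquad\psi(\zeta)=\frac1{\pi\zeta}\int_{|\zeta'|<|\zeta|}\chi(\zeta')\,dA(\zeta').$$
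This function satisfies the conditions of Step 1, and $\bar\partial\psi=\chi$. After the isometry $f\mapsto w^{1/2}f$, the operator $ax-xb$ becomes a restriction of an integral operator with a Schwartz kernel. Hence $ax-xb\in C_p$ for all $p>0$.

Suppose that $a^*x-xb^*\in C_q$. Then
$$[b,x^*x]=x^*(ax-xb)-(a^*x-xb^*)^*x\in C_q .$$
Let $f\in\cK$ be a Schwartz function of norm one, and let $f_j=f(\cdot-j)$ for $j\in\mathbb Z+i\mathbb Z$. The Gram matrix of $(f_j)$ is bounded on $\ell_2$, because its entries decay rapidly away from the diagonal. Since $q\ge1$, the numbers
$$\beta_j=\langle[b,x^*x]f_j,f_j\rangle=\int\bar\partial\big(|\psi|^2w\big)\,|f_j|^2\,dA$$
must therefore be $q$-summable.

On the other hand, $\psi-(\pi\zeta)^{-1}$ and its derivatives decay rapidly at infinity. Hence
$$\bar\partial\big(|\psi|^2w\big)=\frac{\alpha-1}{\pi^2}\,\zeta|\zeta|^{2\alpha-4}+O\big(|\zeta|^{2\alpha-5}\big),$$
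and so $|\beta_j|\sim(1-\alpha)\pi^{-2}|j|^{2\alpha-3}$ as $|j|\to\infty$. By the choice of $\alpha$, we have $\sum_j|\beta_j|^q=\infty$, a contradiction.
\end{proof}

\begin{remark}
Let $a,b,x$ be contractions, with $a$ and $b^*$ hyponormal, and suppose that $\norm{ax-xb}\le\eps$ for a small $\eps>0$. Theorem \ref{liouville}, applied to the $2\times2$ matrices of Section 4, gives
$$\norm{a^*x-xb^*}^2+\norm{x^*[a^*,a]x}\lesssim\frac{\log\log(1/\eps)}{\log(1/\eps)} .$$
In Step 2 above, the left-hand side is at least a constant multiple of $1/\log(1/\eps)$. Thus the rate in Theorem \ref{liouville} is optimal up to the factor $\log\log(1/\eps)$. We do not know whether this factor can be removed.
\end{remark}

\end{document}
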